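\documentclass[12pt]{article}

\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{A maximum principle proof of the Liouville theorem for a Monge-Amp\`ere obstacle problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider entire convex solutions of
\[
\det D^2v=v^q\chi_{\{v>0\}},\quad v\ge 0,
\]
with $0\le q<n$. Jin, Tu and Xiong showed, as a consequence of their regularity theory for the free boundary, that a nontrivial solution with unbounded coincidence set is affine equivalent to an explicit one, whose coincidence set is a paraboloid. We give a short proof that uses no regularity of the free boundary. The maximum principle gives sharp upper bounds for two affine invariant quantities in $\{v>0\}$. These bounds force equality in the Cauchy-Schwarz inequality, and the equality determines the solution.
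\end{abstract}

\section{Introduction}

Let $n\ge2$ and $0\le q<n$. We are concerned with convex solutions, in the Aleksandrov sense, of
\begin{equation}\label{eq:main}
\det D^2v=v^q\chi_{\{v>0\}},\quad v\ge0,\quad\text{in }\R^n,
\end{equation}
and we write $K=\{v=0\}$ for the coincidence set. For $q=0$, the local problem was studied by Savin \cite{Savin}, who obtained the $C^{1,1}$ regularity and uniform convexity of $\partial K$, and by Huang-Tang-Wang \cite{HTW}, who obtained its smoothness. For $q>0$, the equation is related to the $L_p$ Minkowski problem. Its free boundary was analyzed by Daskalopoulos-Lee \cite{DL} in the plane and by Jin-Tu-Xiong \cite{JTX} in all dimensions.

The purpose of this paper is to give a simple proof of the following classification, which is \cite[Theorem 1.1]{JTX}. For $x=(x',x_n)\in\R^{n-1}\times\R$, put
\[
\varpi(x)=c_{n,q}\max\Big\{\frac12|x'|^2-x_n,\,0\Big\}^{\frac{n+1}{n-q}},\qquad
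c_{n,q}=\left(\frac{(n-q)^{n+1}}{(n+1)^n(q+1)}\right)^{\frac1{n-q}}.
\]

\begin{Theorem}[Jin-Tu-Xiong]\label{thm:classify}
Let $n\ge 2$, $0\le q<n$, and let $v\not\equiv0$ be a convex solution of \eqref{eq:main} for which $K$ is unbounded. Then $v(x)=\varpi(Ax+b)$ for some matrix $A$ with $\det A=1$ and some $b\in\R^n$. In particular, $K$ is a paraboloid.
\end{Theorem}

The complementary case of bounded $K$ is treated in \cite[Corollary 1.2]{JTX} when $q=0$. When $0<q<n$, it was recently settled through a monotonicity formula by Mooney-Sen \cite{MS} for $n=2$ and by Jin-Mooney-Sen-Tu-Xiong \cite{JMSTX} for all $n$. The paper \cite{JMSTX} refers to \cite{JTX} for unbounded $K$, and we know of no other proof of Theorem \ref{thm:classify}.

The proof in \cite{JTX} goes through the free boundary. It first establishes the strict convexity and $C^{1,\alpha}$ regularity of $\partial K$. It then bounds the curvatures of $\partial K$ from both sides by two Pogorelov type estimates, one for a regularized problem and one for the Legendre transform. A partial Legendre transform leads to a singular equation in a half space, for which $C^{2,\alpha}$ estimates up to the boundary are proved with the help of the Schauder theory in \cite{HTW}. A blow-down argument concludes. For $q=0$, a closely related Bernstein theorem for the transformed equation appears in \cite{HTW}.

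Our proof takes place in $\{v>0\}$ and needs none of these steps. Let $(v^{ij})$ be the inverse of $D^2v$, let $v_e=e\cdot Dv$, and, summing over repeated indices, set
\[
P=\frac{v^{ij}v_iv_j}{v},\qquad W_e=\frac{v\,v_{ee}}{v_e^2},\qquad \theta=\frac{q+1}{n+1}\in(0,1).
\]

\begin{Theorem}\label{thm:sharp}
Let $n\ge 2$, $0\le q<n$, and let $v\not\equiv0$ be a convex solution of \eqref{eq:main}. Then $v$ is smooth with $D^2v>0$ in $\{v>0\}$, and the following hold in this set.
\begin{itemize}
\item[(i).] $P\le 1/\theta$.
\item[(ii).] If $e\neq0$ is a vector such that $v_e\le0$ throughout $\{v>0\}$, then $v_e<0$ and $W_e\le\theta$.
\end{itemize}
\end{Theorem}

Part (i) says that $v^{1-\theta}$ is locally convex in $\{v>0\}$, and part (ii) says that it is concave there in the direction $e$. If $K$ is unbounded, then (ii) applies to the direction of any ray in $K$. Hence $v^{1-\theta}$ is affine in that direction, and Theorem \ref{thm:classify} follows quickly. The external results we use are John's lemma, Aleksandrov's maximum principle, and the interior estimates of Caffarelli and Schauder. We neither use nor reprove the local regularity theorems of \cite{JTX}.

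The techniques have classical sources. With respect to the metric $v^{-1}D^2v$, the quantities $P$ and $W_e$ are the squared lengths of the gradients of $\log v$ and $\log|v_e|$. Theorem \ref{thm:sharp} is thus modeled on the gradient estimates of Yau \cite{Yau} and Cheng-Yau \cite{CY}, and the third derivatives are handled as in Pogorelov's estimate \cite{Pogorelov}. Maximum principles involving $v^{ij}v_iv_j$ have been used to control the curvature of level sets; see Chen-Ma-Shi \cite{CMS} and the discussion in \cite[Remark 5.2]{MS}. The analysis of sections below follows Caffarelli \cite{C91} (see also \cite[Chapter 3]{Gutierrez}), and similar statements for centered sections are \cite[Lemmas 3.2 and 3.3]{JTX}. What we add is the pair of sharp bounds and the observation that they match.

Three sections follow. In Section \ref{sec:interior}, we show that a solution satisfies uniform estimates near every point of $\{v>0\}$ after an affine normalization. In Section \ref{sec:sharp}, we prove Theorem \ref{thm:sharp}. In Section \ref{sec:classification}, we deduce Theorem \ref{thm:classify}.

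\section{Affine normalization and interior estimates}\label{sec:interior}

Constants that depend only on $n$ and $q$ are called universal, and $c$, $C$ denote positive universal constants. We write $B_r$ for the open ball of radius $r$ centered at $0$, and $E-E=\{x-y:\;x,y\in E\}$. If $v$ solves \eqref{eq:main}, then so does
\begin{equation}\label{eq:scaling}
\lambda^{-1}v(x_0+Ax),\quad\text{whenever }\lambda>0\text{ and }(\det A)^2=\lambda^{n-q}.
\end{equation}

We begin with two standard facts, stated in affine invariant form.

\begin{Lemma}\label{lem:standard}
Let $E\subset\R^n$ be a nonempty bounded convex open set, and let $w\in C(\overline E)$ be convex.
\begin{itemize}
\item[(i).] If $\det D^2w\ge\lambda>0$ and $|w|\le t$ in $E$, then $\lambda|E|^2\le C(n)t^n$.
\item[(ii).] If $\det D^2w\le\Lambda$ in $E$ and $w=0$ on $\partial E$, then for every $x\in E$,
\[
x+\eta\,(E-E)\subset E\quad\text{for }\ 0\le\eta\le c(n)\frac{|w(x)|^n}{\Lambda|E|^2}.
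\]
\end{itemize}
\end{Lemma}

\begin{proof}
By John's lemma, after a volume preserving affine map we have $B_R\subset E\subset B_{nR}$ for some $R>0$. In (i), the subgradients of $w$ at points of $B_{R/2}$ have length at most $4t/R$, so $\lambda|B_{R/2}|\le|B_{4t/R}|$, which is the claim. In (ii), Aleksandrov's maximum principle \cite[Theorem 1.4.2]{Gutierrez} states that
\[
|w(x)|^n\le C(n)(\operatorname{diam}E)^{n-1}\operatorname{dist}(x,\partial E)\,\Lambda|E|.
\]
Thus $\operatorname{dist}(x,\partial E)\ge c(n)R|w(x)|^n/(\Lambda|E|^2)$, while $E-E\subset B_{2nR}$.
\end{proof}

We also need Caffarelli's interior estimate \cite{C90a,C90b}; see also \cite[Chapter 4]{Figalli}.

\begin{Theorem}[Caffarelli]\label{thm:caffarelli}
Let $a\in(0,1)$, and let $E$ be a convex open set with $B_a\subset E\subset B_{1/a}$. Suppose that $w\in C(\overline E)$ is convex, $w=0$ on $\partial E$, and $\det D^2w=f$ in $E$, where $f\ge a$ and $\|f\|_{C^{1/2}(E)}\le1/a$. Then $\|w\|_{C^{2,1/2}(B_{a/2})}\le C(n,a)$.
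\end{Theorem}

The sections in the next lemma are allowed to meet $K$.

\begin{Lemma}\label{lem:sections}
Let $v$ be a convex solution of \eqref{eq:main} with $v(0)=1$. Let $p\in\partial v(0)$, $\ell(x)=1+p\cdot x$ and $S_t=\{v<\ell+t\}$. There is a universal $\varepsilon\in(0,1)$ such that, for all $t\in(0,1]$, the set $S_t$ is bounded and
\begin{equation}\label{eq:inclusion}
S_{t/2}+\varepsilon(S_t-S_t)\subset S_t.
\end{equation}
Moreover, $|p\cdot x|\le2/\varepsilon$ in $S_1$, and $ct^{n/2}\le|S_t|\le Ct^{n/2}$ for $t\in(0,1]$.
\end{Lemma}

\begin{proof}
Since $v\ge0$, we have $\ell>-1$ in $S_t$. Let $E$ be a bounded convex open set with $0\in E\subset S_t$, and let $h\ge1$ be the maximum of $\ell$ on $\overline E$, attained at a point $z$. On the subset $\frac34z+\frac14E$ of $E$, we have
\[
v\ge\ell\ge\frac{3h}{4}-\frac14\ge\frac h2\quad\text{and}\quad 0\le v-\ell\le t.
\]
Applying Lemma \ref{lem:standard}(i) to $v-\ell$ on this subset gives
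\begin{equation}\label{eq:volume}
h^q|E|^2\le Ct^n.
\end{equation}
Taking $E=S_t\cap B_R$ and letting $R\to\infty$, we find $|S_t|\le Ct^{n/2}$. A convex open set of finite volume is bounded, so we may now take $E=S_t$.

In $S_t$ we have $v\le h+t\le2h$. Hence $w=v-\ell-t$ satisfies $\det D^2w\le(2h)^q$ in $S_t$. It vanishes on $\partial S_t$, and $|w|\ge t/2$ in $S_{t/2}$. Therefore \eqref{eq:inclusion} follows from Lemma \ref{lem:standard}(ii) and \eqref{eq:volume}.

Since $0\in S_{1/2}$, \eqref{eq:inclusion} gives $-\varepsilon S_1\subset S_1$. As $p\cdot x>-2$ in $S_1$, we obtain $|p\cdot x|\le2/\varepsilon$, and so $v\le C$, in $S_1$. Finally, Lemma \ref{lem:standard}(ii) with $x=0$ and $\Lambda=C$ yields $\eta(S_t-S_t)\subset S_t$ for $\eta=ct^n/|S_t|^2$. Comparing diameters, we get $\eta\le1$, which is the lower bound on $|S_t|$.
\end{proof}

\begin{Proposition}\label{prop:normalization}
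There is a universal $r>0$ with the following property. If $v$ is a convex solution of \eqref{eq:main} and $v(x_0)>0$, then there is an invertible matrix $A$ such that
\[
\tilde v(x)=\frac{v(x_0+Ax)}{v(x_0)}
\]
solves \eqref{eq:main}, is smooth in $B_{2r}$, and satisfies
\begin{equation}\label{eq:uniform}
\tilde v\ge\frac12\quad\text{and}\quad D^2\tilde v\ge rI\quad\text{in }B_{2r},\qquad \|\tilde v\|_{C^5(B_{2r})}\le C.
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{eq:scaling}, we may assume $x_0=0$ and $v(0)=1$, and use the notation of Lemma \ref{lem:sections}. From \eqref{eq:inclusion}, $(1+\varepsilon)S_{t/2}\subset S_t$. Fix a universal integer $k\ge1$ with $(1+\varepsilon)^{-k}\le\varepsilon/4$, and let $\delta=2^{-k}$. Then $S_\delta\subset\frac\varepsilon4S_1$, so $|p\cdot x|\le1/2$ in $S_\delta$. Consequently,
\[
\frac12\le\ell\le v\le\ell+\delta\le2\quad\text{in }S_\delta.
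\]
Since $c\le|S_\delta|\le C$, John's lemma provides a volume preserving linear change of variables after which $B_c\subset S_\delta-S_\delta\subset B_C$. Using \eqref{eq:inclusion} with $t=\delta$ and with $t=1$, we get
\[
B_{\varepsilon c}\subset S_\delta\subset B_C\quad\text{and}\quad S_\delta+B_{\varepsilon c}\subset S_1.
\]
As $v$ is convex and $0\le v\le C$ in $S_1$, it is Lipschitz in $S_\delta$ with a universal constant. The same is then true of $\ell$ and $v^q$. Theorem \ref{thm:caffarelli}, applied to $v-\ell-\delta$ in $S_\delta$, gives a universal $C^{2,1/2}$ bound for $v$ in a ball of universal radius about $0$. There $\det D^2v\ge2^{-q}$, and so $D^2v\ge cI$. The equation $\log\det D^2v=q\log v$ is thus uniformly elliptic in this ball, and the interior Schauder estimates give smoothness and \eqref{eq:uniform} in a smaller one.
\end{proof}

We call $\tilde v$ a normalization of $v$ at $x_0$.

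\section{Sharp bounds for $P$ and $W_e$}\label{sec:sharp}

If $v$ is replaced by $\lambda^{-1}v(x_0+Ax)$, with any $\lambda>0$ and any invertible $A$, and $e$ by a nonzero multiple of $A^{-1}e$, then $P$ and $W_e$ are simply composed with $x\mapsto x_0+Ax$. We first estimate these two functions at a local maximum.

\begin{Lemma}\label{lem:local}
Let $v$ be $C^4$ near $x_0$, with $v>0$, $D^2v>0$ and $\det D^2v=v^q$.
\begin{itemize}
\item[(i).] If $P$ has a local maximum at $x_0$, then $P(x_0)\le1/\theta$.
\item[(ii).] If $v_e(x_0)\ne0$ and $W_e$ has a local maximum at $x_0$, then $W_e(x_0)\le\theta$.
\end{itemize}
\end{Lemma}

\begin{proof}
By the invariance just noted, we may assume that $x_0=0$, $v(0)=1$ and $D^2v(0)=I$, the equation now being
\[
\log\det D^2v=q\log v+\text{constant}.
\]
In (i) we may suppose $Dv(0)\neq0$, and we rotate so that $Dv(0)$ is parallel to $e_1$. In (ii) we arrange that $e=e_1$. In both cases we put
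\[
a=v_1(0)\neq0,\qquad \tau=a^{-2},\qquad m=q+1=(n+1)\theta.
\]
Thus $P(0)=1/\tau$ in (i), and $W_e(0)=\tau$ in (ii). Further, let
\[
\Sigma=\sum_{i,j\ge1}v_{1ij}(0)^2,\qquad \sigma=\sum_{i,j\ge2}v_{1ij}(0)^2.
\]
Differentiating the equation once and twice in $x_1$, we have at $0$
\begin{equation}\label{eq:differentiated}
\Delta v_1=qa,\qquad \Delta v_{11}=\Sigma+q(1-a^2).
\end{equation}
In each case, the first order condition at the maximum will give
\begin{equation}\label{eq:v111}
v_{111}(0)=\frac2a-a.
\end{equation}
Together with \eqref{eq:differentiated} and the Cauchy-Schwarz inequality, this implies
\begin{equation}\label{eq:sigma}
(n-1)\sigma\ge\Big(\sum_{i\ge2}v_{1ii}(0)\Big)^2=\Big(ma-\frac2a\Big)^2=\frac{(m-2\tau)^2}{\tau}.
\end{equation}

\emph{Proof of (i).} Let $Q=v^{ij}v_iv_j$ and $\xi_i=v^{ij}v_j$. Near $0$,
\[
Q_k=2v_k-v_{ijk}\xi_i\xi_j,
\]
and at $0$ we have $\xi=ae_1$ and $\partial_k\xi_i=\delta_{ik}-av_{1ik}$. The function $Q-a^2v$ has a local maximum at $0$. Hence $2a-a^2v_{111}-a^3=0$, which is \eqref{eq:v111}. Using \eqref{eq:differentiated}, we compute at $0$
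\[
\Delta Q=2n-a^2\Delta v_{11}-2a\sum_{i,k}v_{1ik}(\delta_{ik}-av_{1ik})
=2n+a^2\Sigma-3qa^2+qa^4.
\]
Since $\Sigma\ge v_{111}^2+\sigma=4\tau-4+\tau^{-1}+\sigma$, it follows that
\[
0\ge\tau\,\Delta(Q-a^2v)\ge\sigma+(2n+4)\tau-(n+1+3m)+\frac m\tau.
\]
Multiplying by $(n-1)\tau$ and using \eqref{eq:sigma}, we obtain
\begin{align*}
0&\ge(m-2\tau)^2+(n-1)\big[(2n+4)\tau^2-(n+1+3m)\tau+m\big]\\
&=\big((n+1)\tau-m\big)\big(2n\tau-m-n+1\big).
\end{align*}
If $\tau<\theta$, then the first factor is negative and the second is less than $-(n-1)(1-\theta)<0$, a contradiction. Thus $\tau\ge\theta$.

\emph{Proof of (ii).} The function $\log W_e=\log v+\log v_{11}-2\log|v_1|$ has a local maximum at $0$. The vanishing of its gradient gives \eqref{eq:v111}, and $v_{11i}=-v_i$ at $0$ for $i\ge2$. Therefore, at $0$,
\[
\Sigma-\sum_{i\ge1}v_{11i}^2=\sigma+\sum_{i\ge2}v_{11i}^2=\sigma+|Dv|^2-a^2.
\]
By this identity and \eqref{eq:differentiated},
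\begin{align*}
0\ge\Delta\log W_e&=\big(n-|Dv|^2\big)+\Big(\Delta v_{11}-\sum_{i\ge1}v_{11i}^2\Big)-2\Big(\frac{\Delta v_1}{a}-\frac1{a^2}\Big)\\
&=\sigma+2\tau+(n+1-m)-\frac m\tau.
\end{align*}
Multiplying by $(n-1)\tau$ and using \eqref{eq:sigma} again,
\begin{align*}
0&\ge(m-2\tau)^2+(n-1)\big[2\tau^2+(n+1-m)\tau-m\big]\\
&=\big((n+1)\tau-m\big)\big(2\tau+n-1-m\big).
\end{align*}
If $\tau>\theta$, then the first factor is positive and the second is greater than $(n-1)(1-\theta)>0$, a contradiction. Thus $\tau\le\theta$.
\end{proof}

The suprema of $P$ and $W_e$ need not be attained, since a maximizing sequence may approach $\partial K$ or escape to infinity. Normalizing at the points of the sequence deals with both possibilities at once.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Proposition \ref{prop:normalization} shows that $v$ is smooth with $D^2v>0$ in $\{v>0\}$.

(i). By invariance and \eqref{eq:uniform}, $M:=\sup_{\{v>0\}}P$ is finite. Choose $x_j\in\{v>0\}$ with $P(x_j)\to M$, and let $\tilde v_j$ be a normalization of $v$ at $x_j$. By \eqref{eq:uniform}, a subsequence converges in $C^4(\overline{B_r})$ to a function $v_\infty$ with $v_\infty\ge1/2$, $D^2v_\infty\ge rI$ and $\det D^2v_\infty=v_\infty^q$. The function $P$ associated with $v_\infty$ is at most $M$ in $B_r$ and equals $M$ at $0$. Lemma \ref{lem:local}(i) gives $M\le1/\theta$.

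(ii). Let $\tilde v$ be a normalization at a point $x_0\in\{v>0\}$, with matrix $A$, and let $\tilde e=A^{-1}e/|A^{-1}e|$. Then $\tilde v_{\tilde e}\le0$ and $\tilde v_{\tilde e\tilde e}\ge r$ in $B_{2r}$, so
\begin{equation}\label{eq:slope}
\tilde v_{\tilde e}(x)\le\tilde v_{\tilde e}(x+r\tilde e)-r^2\le-r^2\quad\text{for }x\in B_r.
\end{equation}
Hence $v_e(x_0)<0$ and $W_e(x_0)\le C$, and so $M':=\sup_{\{v>0\}}W_e$ is finite. We normalize along a maximizing sequence as in (i), and pass to a further subsequence so that the unit vectors $\tilde e_j$ converge to some $e_\infty$. The bound \eqref{eq:slope} persists in the limit. Thus the function $W_{e_\infty}$ associated with the limit $v_\infty$ is well defined in $B_r$, is at most $M'$ there, and equals $M'$ at $0$. Lemma \ref{lem:local}(ii) gives $M'\le\theta$.
\end{proof}

\section{Classification of the entire solutions}\label{sec:classification}

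\begin{proof}[Proof of Theorem \ref{thm:classify}]
The closed convex set $K$ is unbounded, so it contains a ray. After a rotation, this ray has direction $e_n$. A convex function on $\R^n$ that is bounded above on a ray is nonincreasing in the direction of that ray everywhere. Hence $v$ is nonincreasing in $x_n$, and Theorem \ref{thm:sharp}(ii) applies with $e=e_n$. In particular, $v_n<0$ in $\{v>0\}$.

No vertical line lies in $K$, since otherwise $v$ would also be nonincreasing in the direction $-e_n$. So the open set $\{v>0\}$ meets every vertical line, and it is preserved by downward translations. By compactness, for every $R>0$ it contains $\{|x'|\le R,\ x_n<-T\}$ for some $T$. It is therefore connected.

By the Cauchy-Schwarz inequality and Theorem \ref{thm:sharp},
\[
v_n^2\le(v^{ij}v_iv_j)\,v_{nn}=P\,W_{e_n}\,v_n^2\le v_n^2\quad\text{in }\{v>0\}.
\]
Equality holds throughout, so $W_{e_n}\equiv\theta$, and the vector $Dv_n=(D^2v)e_n$ is parallel to $Dv$. Comparing the last components, we get
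\[
Dv_n=\frac{v_{nn}}{v_n}Dv=\theta\,\frac{v_n}{v}Dv,\quad\text{that is,}\quad D\big(v^{-\theta}v_n\big)=0.
\]
Thus $\partial_n(v^{1-\theta})=-\kappa$ in $\{v>0\}$ for a constant $\kappa>0$. It follows that, in $\{v>0\}$, the function $x_n+\kappa^{-1}v^{1-\theta}$ depends only on $x'$. It defines a smooth function $\phi$ on $\R^{n-1}$, and by the continuity of $v$ along vertical lines,
\[
v=\kappa^\gamma\max\{\phi(x')-x_n,0\}^\gamma\quad\text{in }\R^n,\qquad\gamma=\frac1{1-\theta}=\frac{n+1}{n-q}.
\]
The function $\phi$ is convex, because $K$ is its epigraph. Replacing $(x_1,x_n)$ by $(\mu^{-1}x_1,\mu x_n)$ for a suitable $\mu>0$, and changing $\phi$ accordingly, we may assume that $\kappa^\gamma=c_{n,q}$.

Next we show that $\phi$ is quadratic. For every $\zeta\in\R^n$,
\begin{equation}\label{eq:third}
v^{1/2}|v_{\zeta\zeta\zeta}|\le C\,v_{\zeta\zeta}^{3/2}\quad\text{in }\{v>0\}.
\end{equation}
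Indeed, this inequality is invariant under normalization, and for a normalized solution it holds at $0$ by \eqref{eq:uniform}. Let $\rho=\phi(x')-x_n$. Fix $x',\zeta'\in\R^{n-1}$ and take $\zeta=(\zeta',D\phi(x')\cdot\zeta')$, so that $\rho_\zeta=0$ on the vertical line over $x'$. At the points of this line where $\rho>0$,
\[
v_{\zeta\zeta}=c_{n,q}\gamma\rho^{\gamma-1}\phi_{\zeta'\zeta'},\qquad
v_{\zeta\zeta\zeta}=c_{n,q}\gamma\rho^{\gamma-1}\phi_{\zeta'\zeta'\zeta'},
\]
and \eqref{eq:third} becomes
\[
|\phi_{\zeta'\zeta'\zeta'}(x')|\le C\rho^{-1/2}\phi_{\zeta'\zeta'}(x')^{3/2}.
\]
Letting $x_n\to-\infty$, we conclude that $D^3\phi\equiv0$.

Finally, in $\{v>0\}$ we have
\[
D^2v=c_{n,q}\gamma\rho^{\gamma-1}\Big(D^2\rho+\frac{\gamma-1}{\rho}\,D\rho\otimes D\rho\Big).
\]
Adding $\phi_i$ times the last row to the $i$-th row for each $i<n$, we find
\[
\det D^2v=(c_{n,q}\gamma)^n(\gamma-1)\rho^{n(\gamma-1)-1}\det D^2\phi=v^q\det D^2\phi,
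\]
where we used $n(\gamma-1)-1=q\gamma$ and $c_{n,q}^{n-q}\gamma^n(\gamma-1)=1$. Hence $\det D^2\phi=1$, and $\phi(x')=\frac12|Bx'|^2+b'\cdot x'+d$ for some matrix $B$ with $\det B=1$, some $b'\in\R^{n-1}$ and some $d\in\R$. Therefore
\[
v(x)=\varpi\big(Bx',\,x_n-b'\cdot x'-d\big).
\]
All the changes of variables made above have determinant one, so the theorem is proved.
\end{proof}

\end{document}
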